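\documentclass[final,3p,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\In}{\mathcal I}
\newcommand{\U}{\mathsf U}
\newcommand{\D}{\mathsf D}
\newcommand{\tw}{\operatorname{tw}}
\begin{document}
\begin{frontmatter}
\title{Algebraic generating functions and tree-width for pattern-avoiding inversion sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Call a set of patterns strongly algebraic if the inversion sequences
avoiding it, together with any finitely many further patterns, always have
an algebraic generating function. For a single pattern of arbitrary length,
we prove that this holds exactly when the pattern is contained in
\[
 0021,\qquad 0132\qquad\text{or}\qquad 0213.
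\]
For a set of length-three patterns, it holds exactly when the set contains
one of $001$, $012$, $021$, $102$, or one of the pairs $\{201,210\}$,
$\{000,011\}$. These are $7904$ of the $8192$ sets. In all these cases the
algebraic equations can be computed and Wilf equivalence is decidable.
In every remaining case, some finitely based subclass has a generating
function that is not D-finite. The two alternatives are separated by the
tree-width of a graph attached to an inversion sequence. Tree automata
give the algebraic equations, while a $q$-product solution and a continued
fraction give subclasses that are not D-finite.
\end{abstract}
\end{frontmatter}

\section{Introduction}
A word $e=e_0\cdots e_{n-1}$ of integers is an inversion sequence if
$0\le e_i\le i$ for every $i$. A pattern is a nonempty word whose letters
form a set $\{0,\ldots,m\}$. A word contains the pattern if one of its
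subsequences has the same relative order, ties included. We let $\In(X)$
be the class of inversion sequences containing no member of $X$, and
$G_X(z)$ its generating function by length. The class is finitely based
if $X$ can be taken finite, and $X,Y$ are Wilf equivalent if $G_X=G_Y$.
A series is D-finite if it satisfies a nontrivial linear differential
equation with polynomial coefficients. Every algebraic series is D-finite.

Corteel, Martinez, Savage and Weselcouch~\cite{CMSW} and Mansour and
Shattuck~\cite{MS} began the enumeration of these classes, and found
algebraic series for $001$, $012$, $021$ and $102$. Later work treated
triples of relations~\cite{MSII}, pairs~\cite{YL,Testart1},
triples~\cite{CJM} and quadruples~\cite{CM} of length-three patterns.
Ma, Mansour and Zhang~\cite{MMZ} recently settled two conjectures from the
last of these classifications. Their Class~152 has an algebraic generating
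function, while their answer for Class~207 is a Lambert-series expression.

Many other algebraic cases are known. Chen and Lin~\cite{CL} and
Pantone~\cite{Pantone} solved $\{201,210\}$. Testart~\cite{Testart2} proved
Pantone's conjecture for $\{010,102\}$, and Britt and Beaton~\cite{BB}
added seven classes defined by triples of relations. Mansour and
Y{\i}ld{\i}r{\i}m~\cite{MY} combined $021$ with a pattern of length four.
Among single patterns of length four, Chern~\cite{Chern} counted $0012$,
and the conjecture of Hong and Li~\cite{HL} for $0021$ was proved
in~\cite{CFL,Man1}; see also~\cite{Man2}. These results were obtained one
class at a time, usually from a generating tree~\cite{KMY} and the kernel
method.

We give a general reason for algebraicity and determine its range.
Call a pattern set $B$ \emph{strongly algebraic} if $G_X$ is algebraic
for every finite $X\supseteq B$. Theorem~\ref{thm:main} shows that exactly
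eleven single patterns are strongly algebraic:
\begin{equation}\label{eq:eleven}
 0,\quad 00,\quad 01,\quad 10,\quad 001,\quad 012,\quad 021,\quad 102,\quad
 0021,\quad 0132,\quad 0213.
\end{equation}
It also shows that a set of length-three patterns is strongly algebraic
exactly when it contains one of $001,012,021,102$, or contains
$\{201,210\}$ or $\{000,011\}$. For every other single pattern, and every
other set of length-three patterns, forbidding finitely many more patterns
can produce a series that is not even D-finite. Both Class~152 sets satisfy
the criterion and all three Class~207 sets fail it. In the two tables of
Britt and Beaton~\cite{BB}, the classes that satisfy it are precisely those
listed as algebraic.

The closest general results concern permutations. Albert and
Atkinson~\cite{AA} proved algebraicity for classes with finitely many simple
permutations, and Cerbai and Claesson~\cite{CC} extended this to Cayley
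permutations. Albert, Brignall, Ru\v skuc and Vatter~\cite{ABRV} proved that
the proper finitely based subclasses of the $321$-avoiding permutations are
rational. Garrabrant and Pak~\cite{GP} constructed a finitely based
permutation class that is not D-finite. The positive theorems do not transfer
directly, because the condition $e_i\le i$ depends on the actual entries and
not only on their relative order.

We record that condition by the arcs of a Dyck word. Adding one edge for each
positive entry gives a graph $\Gamma(e)$, and bounded tree-width of these
graphs implies algebraicity. This step uses standard tools from the logic of
graphs~\cite{CE,BP}, together with the selection of a least encoding that
Braunfeld~\cite{Braunfeld} used for geometric grid classes. The new work
lies in the choice of graph, the bounds on its tree-width, and the two
constructions that prove the converse.

Section~\ref{sec:graph} defines the graph and derives the algebraic system.
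Sections~\ref{sec:runs} and~\ref{sec:algebraic} bound the tree-width.
Section~\ref{sec:kernel} solves four classes whose series have infinitely
many poles, and Section~\ref{sec:marked} does the same for a family of
marked Dyck words. Section~\ref{sec:main} combines them to prove the
classification. No proof uses machine computation.

\section{The graph of an inversion sequence and an algebraic system}\label{sec:graph}
Let $e$ have length $n\ge1$. Merge the \emph{positions} $0,\ldots,n-1$ and
the \emph{values} $1,\ldots,n$ into one list, keeping each in increasing
order, and placing the value $v$ before the position $i$ exactly when
$v\le\max(e_0,\ldots,e_i)$. Write $\U$ for a position and $\D$ for a value.
At most $i$ values precede position $i$, so the result is a Dyck word
$\delta(e)$.

For a Dyck word $\delta$, let $O(\delta)$ be the graph on its letters with
two kinds of edges. The \emph{spine} joins consecutive letters. The
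\emph{arcs} form the usual noncrossing matching of each $\U$ with a later
$\D$; matched letters are \emph{partners}. The graph $\Gamma(e)$ is
$O(\delta(e))$ together with an \emph{entry edge} between position $i$ and
value $e_i$ whenever $e_i>0$. For example, $\delta(00212)=\U\U\D\D\U\U\U\D\D\D$.
Here value $1$ is joined to position $3$, and value $2$ to positions $2$
and $4$. We give the three kinds of edges different colours and direct every
edge from its earlier end to its later end.

Recall that a tree decomposition of a graph is a tree of vertex sets, called
bags, such that each edge lies in a bag and the bags containing any vertex
form a nonempty subtree. The tree-width $\tw$ is the minimum, over all
decompositions, of the largest bag size minus one. For a set $Y$ of edges,
let $\partial Y$ be the set of vertices incident both with an edge in $Y$
and with an edge outside $Y$.

\begin{lemma}\label{lem:split}
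In a graph of tree-width at most $k$, let $Y$ be a set of at least two edges
with $|\partial Y|\le3k+5$. Then $Y$ is a disjoint union of nonempty sets
$Y',Y''$ with $|\partial Y'|,|\partial Y''|\le3k+5$.
\end{lemma}
\begin{proof}
Put $W=\partial Y$. If $|W|\le3k+3$, let $Y'$ be a single edge.
Otherwise use the separation theorem of Robertson and Seymour~\cite{RS}.
It gives sets $V_1,V_2$ covering the vertices, with every edge inside one of
them and $|V_1\cap V_2|\le k+1$, such that each of $V_1\setminus V_2$ and
$V_2\setminus V_1$ contains at most $2|W|/3$ vertices of $W$.
Let $Y'$ consist of the edges of $Y$ inside $V_1$, and put
$Y''=Y\setminus Y'$. A vertex of $\partial Y'$ outside $V_2$ meets no edge
of $Y''$, so it lies in $W$. Hence $|\partial Y'|\le2|W|/3+k+1<|W|$, and
likewise $|\partial Y''|<|W|$. In particular neither set is all of $Y$.
\end{proof}

We use monadic second-order (MSO) formulas, which quantify over elements and
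over sets of elements. In a graph, the elements are the vertices and the
edges. The transitive closure of an MSO-definable relation is MSO-definable.
By the theorem of Doner~\cite{Doner} and Thatcher and Wright~\cite{TW},
an MSO-definable set of ordered binary trees with labels from a finite
alphabet is accepted by a deterministic bottom-up finite automaton. The
automaton can be computed from the formula.

\begin{proposition}\label{prop:count}
Let $X$ be finite, and suppose $\tw\Gamma(e)\le k$ for all nonempty
$e\in\In(X)$. Then $G_X$ is algebraic, and a nonzero polynomial annihilating
it can be computed from $X$ and $k$.
\end{proposition}
\begin{proof}
A coloured graph has the form $\Gamma(e)$ exactly when the following
conditions hold. The spine is a directed Hamiltonian path. The arcs form a
noncrossing perfect matching directed along the spine; call their tails
positions and their heads values. Every entry edge goes from a value to a
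later position, and each position meets at most one. A position immediately
preceded by a value has an entry edge from that value.
Indeed, let $e_i$ be the rank of the value joined to position $i$, or $0$ if
there is none. The last condition makes $\max(e_0,\ldots,e_i)$ equal to the
number of values before position $i$. The matching makes this number at most
$i$. Thus $e$ is an inversion sequence, and it is determined by the graph.
These conditions, the spine order, and the containment of a fixed pattern are
all MSO-definable.

We now give each $\Gamma(e)$ a canonical binary tree. Order the edges
lexicographically by tail, head and colour, and order sets of edges
lexicographically. The root is the set of all edges. A node $Y$ with at least
two edges has children $Y'$ and $Y''$, where $Y'$ is the least set allowed by
Lemma~\ref{lem:split}. The leaves are the single edges. At each node, list
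$\partial Y$ in spine order. Label an internal node by the lengths of its
list and of its children's lists, and by the coincidences among their members.
Label a leaf by the length of its list, the colour of its edge, and the places
in the list, if any, of the tail and head. The lists have length at most
$3k+5$, so there are finitely many labels.

For any tree $\mathcal T$ with these labels, the recorded coincidences generate
an equivalence relation on the places in the lists and the ends of the leaves.
Let $\Gamma_{\mathcal T}$ be the graph whose edges are the leaves, with
equivalent ends identified. If $\mathcal T$ is the canonical tree of
$\Gamma(e)$, then $\Gamma_{\mathcal T}=\Gamma(e)$. To see this, note that a
vertex common to two edges belongs to $\partial Y$ at every node on the path
between them, except possibly the top one. The label of that node makes the
remaining identification.

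The equivalence relation is a transitive closure. Hence every MSO statement
about $\Gamma_{\mathcal T}$, with the set of leaves below a node allowed as a
parameter, is an MSO statement about $\mathcal T$. We can therefore express
that $\Gamma_{\mathcal T}=\Gamma(e)$ for some $e\in\In(X)$, and that every
split and every label of $\mathcal T$ is the one prescribed above. The
resulting automaton accepts exactly one tree for each nonempty $e\in\In(X)$,
and no other trees.

Give weight $tz$ to a leaf that is an arc and weight $t$ to any other leaf.
If $T_s$ is the total weight of the trees evaluated to state $s$, then
\[
 T_s=t\,p_s(z)+\sum_{(a,s',s'')\to s}T_{s'}T_{s''}.
\]
Here $p_s$ is a polynomial, and the sum runs over transitions with label $a$.
This system is proper, so its solution is algebraic and annihilating
polynomials are computable~\cite{Panholzer}. Sum over the accepting states.
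A graph $\Gamma(e)$ with $n$ arcs has at most $4n$ edges, so this sum lies in
$\mathbb Q[t][[z]]$, and at $t=1$ it equals $G_X-1$. Remove all factors $t-1$
from an annihilating polynomial and set $t=1$.
\end{proof}

The same proof keeps track of the number of positions having any
MSO-definable property. One gives their arcs a new colour and a new variable.
Thus the distributions of zeros, ascents or distinct entries are algebraic
as well.

\section{Tree-width along the runs of a Dyck word}\label{sec:runs}
Colours, directions and parallel edges play no role in this section or the
next. We use two standard facts.
\begin{itemize}
\item[(T1)] Gluing two graphs along a vertex or an edge gives a graph whose
tree-width is the larger of the two tree-widths.
\item[(T2)] Assign to each vertex $v$ of $G$ a nonempty connected vertex set
$H_v$ in a graph $H$. Suppose that $H_u$ and $H_v$ meet or are adjacent
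whenever $uv$ is an edge, and that each vertex of $H$ lies in at most $c$ of
these sets. Then $\tw G+1\le c(\tw H+1)$.
\end{itemize}
For (T2), replace each bag of $H$ by the set of all $v$ such that $H_v$ meets it.

Let $s$ be a word whose letters are blanks or elements of an integer interval
$J$. Its \emph{word graph} consists of a path on the positions of $s$, a path
on $J$, and an edge from each nonblank position to its letter. For
permutations, graphs of this kind were introduced by Ahal and
Rabinovich~\cite{AR}.

\begin{lemma}\label{lem:word}
If the nonblank letters of $s$ avoid $102$, or avoid $021$, then the word
graph has tree-width at most $6$.
\end{lemma}
\begin{proof}
Reversing both paths exchanges the two patterns, so consider $102$.
Add a blank initial position. Suppose the nonblank letters at the positions in
$(i,j]$ lie in $[a,b]$. Let $H(i,j;a,b)$ consist of the paths $[i,j]$ and
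$[a,b]$ and the edges from positions in $(i,j]$ to their letters. We show by
induction on $j-i$ that it has a decomposition with bags of size at most $7$,
one of which contains $i,j,a,b$.

For $i=j$, add $i$ and $a$ to each bag of a decomposition of the path $[a,b]$.
If position $i+1$ is blank, attach the bag $\{i,i+1,j,a,b\}$ to the
decomposition of $H(i+1,j;a,b)$. Otherwise let $v$ be its letter. After this
position, no letter below $v$ precedes a letter above $v$. Hence there is an
$h$ such that the letters in $(i+1,h]$ are at least $v$ and those in $(h,j]$
are at most $v$. The graphs $H(i+1,h;v,b)$ and $H(h,j;a,v)$ share only $h$
and $v$. Join their decompositions through the bag $\{i,i+1,h,j,a,v,b\}$.
\end{proof}

A \emph{run} of a Dyck word is a maximal factor of equal letters. The next
proposition allows us to attach a graph to each run of one letter, and to
carry a bounded number of connections along the spine.

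\begin{proposition}\label{prop:runs}
Let $\delta$ have runs $\rho_1,\ldots,\rho_N$, in order. Let $G$ contain
$O(\delta)$, and let its vertices be partitioned into sets $Z_j\supseteq\rho_j$.
Suppose that
\begin{itemize}
\item[(i)] the induced graph $G[Z_j]$ is just the path $\rho_j$, either for
every $\U$-run or for every $\D$-run;
\item[(ii)] $\tw G[Z_j]\le t$ for every $j$;
\item[(iii)] for every $j$, at most $c$ vertices of $Z_1\cup\cdots\cup Z_j$
are joined to later parts by edges outside $O(\delta)$.
\end{itemize}
Then $\tw G<(2c+1)(2t+4)$.
\end{proposition}
\begin{proof}
Choose a letter for which (i) holds, and call the runs of the other letter
\emph{special}. Let $H$ be the union of $O(\delta)$ and the graphs $G[Z_j]$,
with a new vertex $a_j$ joined to all of $Z_j$ for each special run.

We first prove $\tw H\le2t+3$. This statement does not involve (iii), so by
reversal we may assume that the $\D$-runs are special. The word $\delta$ is a
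concatenation of primitive Dyck words, joined by single edges. A primitive
word with last run $d_1\cdots d_g$ has the form
\[
 u_g\,P_{g-1}\,u_{g-1}\cdots P_1\,u_1\,d_1\cdots d_g,
\]
where $u_i$ is the partner of $d_i$ and each $P_i$ is a Dyck word. The graph
attached to the last run, including its new vertex, has tree-width at most
$t+1$. Add the vertices $u_i$, their arcs, and the edges $u_{i+1}u_i$.
Assigning $\{d_i\}$ to $u_i$ in (T2) bounds the tree-width by $2t+3$.

If $P_i$ is nonempty, glue along $u_{i+1}u_i$ a cycle through the first and
last letters of the primitive factors of $P_i$. The first and last letters of
such a factor are joined by an arc, and we glue its own graph along that arc.
Each factor is followed by a $\U$, so its $\D$-runs are runs of $\delta$.
Induction and (T1) now give $\tw H\le2t+3$.

Suppose $v\in Z_j$ is joined to a later part by an edge outside $O(\delta)$,
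and let $Z_k$ be the last such part. Let $H_v$ consist of $v$, the runs
$\rho_j,\ldots,\rho_k$, and their new vertices. For all other $v$, put
$H_v=\{v\}$. These sets satisfy the connectivity and adjacency conditions of
(T2). A vertex of $Z_i\cup\{a_i\}$ lies in $H_v$ only if it equals $v$, or if
$v$ is counted in (iii) at index $i-1$ or $i$. It therefore lies in at most
$2c+1$ sets.
\end{proof}

\section{The algebraic classes}\label{sec:algebraic}
\begin{theorem}\label{thm:algebraic}
Let $X$ be a finite pattern set containing at least one of the following:
\begin{itemize}
\item[(a)] a pattern contained in $0021$, $0132$ or $0213$;
\item[(b)] both $000$ and $011$;
\item[(c)] both $k\,0\,1\cdots(k-1)$ and $k\,(k-1)\cdots0$, for some $k\ge2$.
\end{itemize}
Then the graphs $\Gamma(e)$, $e\in\In(X)$, have bounded tree-width. The series
$G_X$ is algebraic, and an equation for it can be computed from $X$.
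Wilf equivalence of two such sets is decidable.
\end{theorem}
The patterns in (a) are those in \eqref{eq:eleven}, and (c) with $k=2$ is the
pair $\{201,210\}$. A \emph{record} will mean an entry larger than all earlier
entries. Every $\D$-run of $\delta(e)$ except the last ends with the value of
a record, and is followed by the position of that record.

\subsection{Few smaller values after each entry}\label{sec:few}
Suppose no entry of $e$ is followed by more than $b$ distinct smaller entries.
Apply Proposition~\ref{prop:runs} to $\Gamma(e)$ with $Z_j=\rho_j$ and $t=1$.
Cut the spine between two runs, and let $r$ be the last value before the cut.
If an entry edge crosses the cut, its value is either $r$ or a smaller value
occurring after the record $r$. Thus $c=b+1$ is allowed, and
$\tw\Gamma(e)<6(2b+3)$.

In case (c), the Erd\H os--Szekeres theorem gives $b=(k-1)^2$. In case (b),
the positive entries are distinct and there are at most two zeros. Hence
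$e_0,\ldots,e_i$ omit at most one of $0,\ldots,i$. A later entry below $e_i$ is
either this omitted value or zero, so $b=2$. Also, $b=1$ applies whenever the
positive entries are weakly increasing. We exclude such sequences in the next
two subsections.

\subsection{The pattern 0213}
Let $e$ avoid $0213$. Since $e_0=0$, its positive entries avoid $102$.
Let $0=r_0<r_1<\cdots<r_m$ be the records, let $p$ be the position of $r_m$,
and let $Q$ be the set of positions after $p$. Up to position $p$ the positive
entries are weakly increasing, since a descent would form $102$ with $r_m$.
Each of them therefore equals the current maximum.

Within $Q$, no positive entry below $r_j$ precedes an entry above $r_j$, for
$j\ge1$. So $Q$ splits, from left to right, into possibly empty intervals
$Q_m,\ldots,Q_1$ such that the positive entries in $Q_j$ lie in $[r_{j-1},r_j]$.

Put $\delta=\delta(e_0\cdots e_p)$. The word $\delta(e)$ arises from $\delta$
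by inserting $\U^{|Q|}\D^{|Q|}$ after position $p$. The inserted letters are
$Q$ and its partners, and $\Gamma(e)$ contains $O(\delta)$. To the $\D$-run
$(r_{j-1},r_j]$ attach $Q_j$ and its partners. Attach nothing to the other runs.

Contracting the arcs in such a part gives a word graph, with the entries $0$
and $r_{j-1}$ treated as blanks. By Lemma~\ref{lem:word} and (T2), the part
has tree-width at most $13$. Now cut between two parts. The positions of $Q$
before the cut form a final interval of $Q$. Spine edges outside $O(\delta)$
can cross the cut only from the first position of this interval and from its
partner. Entry edges can cross only from the largest record value before the
cut. Proposition~\ref{prop:runs} applies with $t=13$ and $c=3$.

\subsection{The patterns 0132 and 0021}
In both cases we claim that there is a position $p$, with $\gamma=e_p>0$,
such that
\begin{equation}\label{eq:start}
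\begin{gathered}
 e_0\cdots e_p\ \text{is}\ 0^p\gamma\ \text{or}\ 01\cdots\gamma,\\
 \text{and the positive entries of }e_p\cdots e_{n-1}\text{ avoid }021.
\end{gathered}
\end{equation}
For $0132$, take the first positive entry. For $0021$, take the largest $p$
with $e_0\cdots e_p=01\cdots p$. Then $e_{p+1}$, if present, repeats an entry
at most $p$, so the entries above $p$ are weakly increasing. In particular
$p>0$, by the exclusion made above. An occurrence of $021$ in
$e_p\cdots e_{n-1}$ must therefore start after position $p$, with an entry at
most $p$. The earlier copy of that entry would complete $0021$. This proves
the claim.

The values $1,\ldots,\gamma$ and their partners form a factor
$\U^\gamma\D^\gamma$ or $(\U\D)^\gamma$ of $\delta(e)$, just before position
$p$. In either case, contracting its arcs turns it into the path $[1,\gamma]$.
Delete the factor to obtain a Dyck word $\delta$. Let $G$ be $\Gamma(e)$
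together with the spine edge of $\delta$ across the deleted factor, if there
is one.

Let $R_1,\ldots,R_m$ be the $\U$-runs of $\delta$; then $p\in R_1$. By
\eqref{eq:start}, the entries above $\gamma$ are weakly increasing, so each
equals the current maximum. For $j<m$, let $\mu_j$ be the least positive entry
in $R_1,\ldots,R_j$, and put $\mu_0=\gamma+1$ and $\mu_m=1$. The run $R_{j+1}$
starts with a record above $\gamma$. Avoidance of $021$ then shows that no
entry in a run after $R_j$ lies in $(\mu_j,\gamma]$. Hence the entries of $R_j$
in $[1,\gamma]$ lie in $[\mu_j,\mu_{j-1}]$.

To $R_j$ attach the values in $[\mu_j,\mu_{j-1})$ and their partners. Attach
nothing to the $\D$-runs. Contracting the arcs in each part gives a word graph
avoiding $021$. In the first part there may be one additional edge, from the
partner of $\gamma$ to an initial zero. So every part has tree-width at most
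$14$. Cut between two parts, and let $R_j$ be the last $\U$-run before the cut.
Edges outside $O(\delta)$ can cross only from $\mu_j$, from its partner, and
from the largest record value before the cut. Proposition~\ref{prop:runs}
applies with $t=14$ and $c=3$.

\subsection{Completion of the proof}
In cases (a) and (b) we have shown $\tw\Gamma(e)<224$, and in case (c) the
bound is computable from $k$. Proposition~\ref{prop:count} gives the equation
for $G_X$.

Given two such sets $X$ and $Y$, compute a nonzero polynomial annihilating
$f=G_X-G_Y$. Write it as $T^m\bigl(a_0(z)+Ta_1(z,T)\bigr)$ with $a_0\ne0$.
If $f\ne0$, then $a_0=-fa_1(z,f)$, so the order of $f$ at zero is at most that
of $a_0$. It suffices to compare the two classes up to that length. This
completes the proof of Theorem~\ref{thm:algebraic}.

\section{Kernel solution for four classes with infinitely many poles}\label{sec:kernel}
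For $\tau\in\{201,210\}$, put
\[
\begin{aligned}
 X_1^\tau&=\{010,100,101,110,120,\tau\}\cup\{011\},\\
 X_2^\tau&=\{010,100,101,110,120,\tau\}\cup\{000,1022\}.
\end{aligned}
\]
We solve these classes by telescoping along two orbits, the method used for
Class~207 in~\cite{MMZ}. Poles arising from an iterated kernel were used to
disprove D-finiteness by Mishna and Rechnitzer~\cite{MR}.

\begin{proposition}\label{prop:four}
None of the four series $G_{X_i^\tau}$ is D-finite.
\end{proposition}
\begin{proof}
Avoiding $010,100,101,110$ means that equal entries are adjacent, and that a
repeated entry has nothing larger before it and nothing smaller after it.
For $X_1^\tau$, only zero can repeat, and we call the initial zeros the
\emph{prefix}. For $X_2^\tau$, the prefix ends with the last repeated pair,
or is the word $0$ if there is no such pair. By $000$ and $1022$, it is weakly
increasing and uses each entry at most twice.

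By $120$ and $\tau$, the rest of the sequence consists of blocks. If the
current maximum is $M$, a block is a record $M+g$ followed by $j\ge0$ distinct
entries from $(M,M+g)$. These increase if $\tau=210$ and decrease if $\tau=201$.
Conversely, every inversion sequence of this form avoids $X_i^\tau$.

The \emph{slack} of a nonempty sequence is its length minus its maximum.
At slack $s$, a block must have $1\le g\le s$. It has $\binom{g-1}{j}$ choices
and leads to slack $s-g+j+1$. Let $F(x)$ count the nonempty sequences and
$A(x)$ the prefixes, with $z$ marking length and $x$ marking slack. Summing
over $j$ and $g$ gives
\begin{equation}\label{eq:block}
 F(x)=A(x)+zx\,\frac{F(x)-F(1+zx)}{x-1-zx}.
\end{equation}
For $X_1^\tau$ we have $A(x)=x/(\xi-x)$, with $\xi=1/z$.

For $X_2^\tau$, let $N(x)$ count all nonempty weakly increasing inversion
sequences using each entry at most twice. Then
\[
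 N(x)=(zx+z^2x^2)C(x),\qquad C(x)=1+\frac{N(x)-N(1)}{x-1},\qquad
 A(x)=zx+z^2x^2C(x).
\]
The kernel $x-1-zx-z^2x^2$ has the power-series root
$m=\bigl(1-z-\sqrt{(1-3z)(1+z)}\bigr)/(2z^2)$, and its other root is
$\xi=1/(z^2m)$. Substituting $x=m$ gives $N(1)=m-1$, and hence
$A(x)=zx+x^2/(\xi-x)$. In both cases the only finite pole of $A$ in $x$ is a
simple pole at $\xi\ne0$.

A sequence is determined by its set of entries, the positions and values of
its records, and the positions of its repeats. So $F$ converges for small $z$
and $|x|\le2$. Take $z$ small and positive, and put
\[
 x(u)=\frac{1-u}{1-z},\qquad a=\frac{2z-1}{z},\qquad
 (u;z)_\infty=\prod_{j\ge0}(1-uz^j).
\]
Then $1+zx(u)=x(zu)$ and $x(z)=1$. For $f(u)=F(x(u))$, equation
\eqref{eq:block} becomes
\[
 (1-au)f(u)=(1-u)f(zu)+\frac{1-z}{z}\,uA(x(u)).
\]
With $\Pi(u)=(au;z)_\infty/(u;z)_\infty$, this reads
\[
 \Pi(u)f(u)-\Pi(zu)f(zu)=h(u),\qquad
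 h(u)=\frac{1-z}{z}\,\frac{(azu;z)_\infty}{(u;z)_\infty}\,uA(x(u)).
\]
Sum over the orbit of $u=z$ and over the orbit of $u=1/a$. Both orbits lie in
the domain of convergence and tend to zero, and $\Pi(1/a)=0$. Subtracting the
two sums eliminates $f(0)$ and gives
\begin{equation}\label{eq:product}
 G_{X_i^\tau}(z)=1+\frac{(z;z)_\infty}{(az;z)_\infty}
 \Bigl(\sum_{k\ge1}h(z^k)-\sum_{k\ge0}h(z^k/a)\Bigr).
\end{equation}

Let $\Omega$ be a simply connected domain in $0<|z|<1$ that avoids $1/3$ and
contains $1/2$ and an interval of small positive numbers. The function $\xi$
is analytic on $\Omega$. The pole of $A(x(u))$ is at $u=b$, where
$b=1-(1-z)\xi$. For $i=1$ we have $b=a$. For $i=2$ the kernel does not vanish
at $x=1/(1-z)$, so $b\ne0$; at $z=1/2$ it gives $b=(1\pm\sqrt{-3})/2$.
Thus $h(u)=O(u)$ as $u\to0$, locally uniformly on $\Omega\setminus\{1/2\}$.
The right side of \eqref{eq:product} is therefore meromorphic there.

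For each large $k$, the equation $z^k=ab$ has a root $z_k\ne1/2$ with
$z_k\to1/2$. For $i=1$, take the root of $1-2z=z^{1+k/2}$ in $(0,1/2)$.
For $i=2$, use Rouch\'e's theorem and the simple zero of $ab$ at $1/2$.
At $z_k$, the number $b$ is not an integer power of $z$. In the first case
$b<0<z$. In the second, $b$ tends to a nonreal number of modulus one while
$|z|\to1/2$.

It follows that at $z_k$ the prefactor in \eqref{eq:product} is finite and
nonzero, and every summand except $h(z^k/a)$ is finite. That summand has a
pole, since $(z^{k+1};z)_\infty\ne0$. A D-finite function continues
analytically along every path avoiding a fixed finite set, so it cannot have
these infinitely many poles.
\end{proof}

\section{Marked Dyck words and a continued fraction}\label{sec:marked}
Four single patterns are not excluded by Section~\ref{sec:kernel}. One series
will treat all of them.

In a word with equally many letters $\U$ and $\D$, the $r$th $\U$ and the
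$r$th $\D$ form the $r$th \emph{pair}. This differs from the matching by arcs.
A \emph{marking} is a set of pairs such that, whenever $r<r'$ are both marked,
the $r$th $\D$ precedes the $r'$th $\U$. A marked word with $a$ pairs, $\ell$
factors $\U\D$ and $j$ marks has weight $\sigma^a\omega^\ell z^j$. Put
$y=z^2/(1-z)$ and $\Delta=1-3y+y^2$. We use two choices of parameters:
\begin{equation}\label{eq:parameters}
 (\sigma,\omega)=\Bigl(\frac{y}{(1-y)^2},\,y\Bigr)\qquad\text{and}\qquad
 (\sigma,\omega)=\Bigl(\frac{y(1-2y)^2}{\Delta^2},\,\frac{y^3}{(1-2y)^2}\Bigr).
\end{equation}
Let $E(z)$ be the total weight of the marked Dyck words. Let
$z_c=(\sqrt{17}-1)/8$, the positive point where $y=1/4$.

\begin{proposition}\label{prop:poles}
For either choice in \eqref{eq:parameters}, the series $E$ continues
meromorphically along $(0,z_c)$, and has infinitely many poles in this
interval that accumulate at $z_c$.
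\end{proposition}
\begin{proof}
Consider the prefixes of marked Dyck words that are empty or end in $\D$, and
that contain the $\D$ of each marked $\U$ they contain. Let $F(x)$ count them,
with $x$ marking the height. Then $E=F(0)$, and $F$ converges for small $z$
and $|x|\le2$. The unmarked factors $\U^j\D$, with $x$ marking $j$, have
total weight
\[
 \phi(x)=1+\frac{\omega\sigma x}{1-\sigma x}.
\]
If the last $\D$ of a prefix is unmarked, we remove one such factor. If it is
marked, we cut just before the run containing the corresponding $\U$. Suppose
the cut is at height $h$, and $i$ letters of this run precede the marked $\U$.
Then the removed word consists of the run, one $\D$, and exactly $h+i$ further
factors $\U^j\D$. It has no other marks, and its final height is the number of
letters $\U$ after the marked one. Its weight is thus
$z\sigma^{i+1}\omega\phi(x)^{h+i}/(1-\sigma x)$. Summing over $i$ gives
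\begin{equation}\label{eq:marked}
 F(x)=1+\frac{\phi(x)F(x)-E}{x}
 +\frac{z\sigma\omega\,F(\phi(x))}{(1-\sigma x)(1-\sigma\phi(x))}.
\end{equation}

With $r=\sqrt y$, the quantity $\sqrt\sigma\,(1+\sqrt\omega)$ equals $r/(1-r)$
in the first case and $r(1-r)/(1-r-r^2)$ in the second. It is less than $1$ on
$(0,z_c)$ and equals $1$ at $z_c$. The fixed points of $\phi$ are the roots of
$\sigma x^2-(1+\sigma-\sigma\omega)x+1$. On $(0,z_c)$ this quadratic is
positive at $1$ and $1/\sigma$ and negative at $\sigma^{-1/2}$. Its roots
therefore satisfy $1<\lambda<\lambda'<1/\sigma$, and they merge at $z_c$.
Put
\[
 q=\frac{1-\sigma\lambda'}{1-\sigma\lambda}
  =\frac{\sigma\omega}{(1-\sigma\lambda)^2}\in(0,1),\qquad
 x(v)=\frac{\lambda-\lambda'v}{1-v},\qquad g(v)=\frac{F(x(v))}{1-qv}.
\]
Then $\phi(x(v))=x(qv)$, and
\[
 1-\sigma x(v)=(1-\sigma\lambda)\frac{1-qv}{1-v},\qquad
 x(v)-x(qv)=-\frac{(\lambda'-\lambda)(1-q)v}{(1-v)(1-qv)}.
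\]
For small positive $z$, the function $g$ is analytic at $v=0$. Multiplying
\eqref{eq:marked} by $x(v)(1-v)$ gives
\[
 -(\lambda'-\lambda)(1-q)\,v\,g(v)
 =\lambda-\lambda'v-E(1-v)+zq(\lambda-\lambda'v)(1-v)\,g(qv).
\]
Write $zq\,g(qv)=\sum_{k\ge0}(\lambda'/\lambda)^{k/2}\eta_kv^k$, and set
\[
 \theta=\sqrt{\lambda\lambda'},\qquad
 \kappa=\frac{(\lambda'-\lambda)(1-q)}{zq},\qquad
 d_0=\kappa-\lambda',\qquad d_k=\kappa q^{-k}-\lambda-\lambda'\quad(k\ge1).
\]
Comparing coefficients of $v$ gives $E=\lambda(1+\eta_0)$ and
\begin{equation}\label{eq:jacobi}
 d_0\eta_0+\theta\eta_1=\lambda'-\lambda,\qquad
 \theta\eta_{k-1}+d_k\eta_k+\theta\eta_{k+1}=0\quad(k\ge1).
\end{equation}

Fix $[z_0,z_1]\subset(0,z_c)$ with $z_0$ small. Choose $K\ge1$ so that
$|d_k|\ge3|\theta|$ for all $k>K$, throughout a complex neighbourhood of this
interval. The maps $w\mapsto-\theta/(d_k+\theta w)$ are then uniform
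contractions of the disc $|w|\le1/2$. Thus the continued fractions
\[
 w_k=-\frac{\theta}{d_k+\theta w_{k+1}}\qquad(k>K)
\]
converge to analytic functions, real on the interval, and $w_k\to0$ as
$k\to\infty$. They are the successive ratios of a solution of the recurrence
in \eqref{eq:jacobi} that decays faster than any exponential. For small $z$,
the sequence $\eta_k$ grows at most exponentially. The Wronskian of the two
solutions is constant in $k$, so it is zero, and $\eta_{K+1}=w_{K+1}\eta_K$.

Let $J(z)$ be the symmetric tridiagonal matrix with diagonal
$d_0,\ldots,d_{K-1},d_K+\theta w_{K+1}$ and off-diagonal entries $\theta$.
Let $J_1$ be obtained by deleting its first row and column. Cramer's rule gives
\begin{equation}\label{eq:weyl}
 E=\lambda+\lambda(\lambda'-\lambda)\frac{\det J_1}{\det J},
\end{equation}
which is the required continuation.

As $z\to0$, we have $\lambda\to1$, $q\to0$ and $\kappa/\lambda'\to\infty$.
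So $J(z_0)$ is positive definite by diagonal dominance. As $z\to z_c$, we have
$q\to1$ and $\kappa\to0$, so each fixed $d_k$ becomes negative. Given $L$,
choose $z_1$ such that $d_0,d_2,\ldots,d_{2L-2}$ are negative there, and take
$K\ge2L$. The principal submatrix on these indices is diagonal and negative
definite. Hence $J(z_1)$ has at least $L$ negative eigenvalues.

The eigenvalues of $J$ are continuous in $z$, and they are simple because
$\theta\ne0$. Therefore $\det J$ vanishes at $L$ or more distinct points of
$(z_0,z_1)$. At these points $\det J_1\ne0$, since otherwise the three-term
recurrence for the trailing principal minors would make all of them zero,
including the empty minor $1$. Each point is thus a pole of \eqref{eq:weyl}.
Since $L$ is arbitrary and $E$ is analytic near zero, the poles accumulate at
$z_c$.
\end{proof}

We also need a theorem of Andr\'e, Chudnovsky and Katz, in the form used
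in~\cite{BRS}. A D-finite series with integer coefficients and positive radius
of convergence satisfies a linear differential equation over $\mathbb Q(z)$
whose singular points are all regular, with rational exponents.

\begin{lemma}\label{lem:mobius}
Let $\Phi\ne0$ be a power series with integer coefficients. If
$1/\Phi=\alpha/E+\beta$ for algebraic Laurent series $\alpha\ne0$ and $\beta$,
then $\Phi$ is not D-finite.
\end{lemma}
\begin{proof}
The relation shows that $\Phi$ has a positive radius of convergence, and that
$E=\alpha\Phi/(1-\beta\Phi)$. Suppose $\Phi$ is D-finite. Continue it along
$(0,z_c)$, making small detours around the finitely many singular points of
its equation and of $\alpha$ and $\beta$. Near $z_c$, the nonzero function
$1-\beta\Phi$ is a finite sum of terms $(z_c-z)^r\log^k(z_c-z)f(z)$, with $r$
rational and $f$ analytic at $z_c$. It is therefore asymptotic to a nonzero
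multiple of a single term $(z_c-z)^r\log^k(z_c-z)$, and has no zero in some
interval $(z_c-\varepsilon,z_c)$. Then $E$ has no poles in a possibly smaller
such interval, contrary to Proposition~\ref{prop:poles}.
\end{proof}

\section{The classification for single patterns and for sets of length-three patterns}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $B$ consist of one pattern of any length, or be any set of patterns of
length three. The following are equivalent.
\begin{itemize}
\item[(a)] The graphs $\Gamma(e)$, $e\in\In(B)$, have bounded tree-width.
\item[(b)] $G_X$ is algebraic for every finite $X\supseteq B$.
\item[(c)] $G_X$ is D-finite for every finite $X\supseteq B$.
\item[(d)] $B$ contains one of the eleven patterns \eqref{eq:eleven}, or
contains $\{201,210\}$ or $\{000,011\}$.
\end{itemize}
\end{theorem}
Theorem~\ref{thm:algebraic} gives (d)$\Rightarrow$(a),
Proposition~\ref{prop:count} gives (a)$\Rightarrow$(b), and
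(b)$\Rightarrow$(c) is immediate. For (c)$\Rightarrow$(d), we realize the two
series $E$ by families of words and then embed these in inversion sequences.

The words in the next two subsections are taken up to relative order. A word
of length $n$ with $d$ distinct letters has weight $z^n(z/(1-z))^d$. Thus a
letter occurring once has weight $y$, and \emph{doubling} it, that is,
replacing $a$ by $aa$, multiplies the weight by $z$. A set of words is
\emph{testable} if it is a finite Boolean combination of conditions of the
form ``contains the pattern $p$''. A condition is testable if each violation
of it is witnessed by the relative order of a bounded number of letters.

\subsection{Staircase words}
Let $\mathcal S$ be the set of words avoiding $210$, $000$, $010$, $101$, $110$
and $20011$. They arise from permutations avoiding $210$ by doubling some
entries. A doubled entry has no smaller entry after it, and no entry precedes
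two smaller doubled entries. Let $S$ be their total weight.

In a permutation avoiding $210$, call the entries other than the records
\emph{low}. The low entries increase. Read the permutation from left to right,
and write $\D$ for each low entry. For each record, write one $\U$ for each low
entry whose value lies below this record and above all earlier records, and
then write a separator. This is a bijection onto Dyck words with separators
inserted, at least one inside each factor $\U\D$. For the inverse, give
increasing values to the letters $\U$ and the separators, read the separators
and the letters $\D$ as the successive entries, and give the $r$th $\D$ the
value of the $r$th $\U$.

A Dyck word with $a$ pairs and $\ell$ factors $\U\D$ has $2a+1$ slots for
separators. The corresponding permutations therefore have total weight
\[
 \frac{y^{a+\ell}}{(1-y)^{2a+1}}=\frac{\sigma^a\omega^\ell}{1-y},
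\]
with the first choice in \eqref{eq:parameters}. For $r<r'$, a larger entry
precedes both the $r$th and the $r'$th low entry exactly when a separator lies
after the $r'$th $\U$ and before the $r$th $\D$. This happens exactly when that
$\U$ precedes that $\D$. So the allowed doublings of low entries are the
markings, and the words with no doubled record have total weight $E/(1-y)$.

A record can be doubled exactly when it forms a component by itself in the
direct-sum decomposition. All the restrictions act within components.
Allowing doubled records thus adds one component of weight $yz$, and
\[
 \frac1S=\frac{1-y}{E}-yz.
\]
By Lemma~\ref{lem:mobius}, $S$ is not D-finite. Reversing the order of the
values gives a testable set $\mathcal S'$ of words avoiding $012$, with the
same total weight.

\subsection{Spiral words}
Consider words in which one letter, the \emph{centre}, occurs three times
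consecutively. The other letters form four \emph{arms}, one in each quadrant
around the centre. We require the NE and SW arms to increase and the NW and SE
arms to decrease. Apart from the centre the letters are distinct, except that
NE letters may be doubled. Such a word is the union of a weakly increasing
sequence and a decreasing sequence, so it avoids $1032$.

Number each arm outward from the centre, counting a doubled letter once.
Write $x_1,x_2,x_3$ for letters of the SE, SW and NW arms. Write $x_0$ for an
NE letter when its position is compared, and $x_4$ when its value is compared.
Apart from the doubling, the word is given by four shuffles, each read
outward:
\[
 x_0,x_1\text{ by position};\quad x_1,x_2\text{ by value};\quad
 x_2,x_3\text{ by position};\quad x_3,x_4\text{ by value}.
\]
The shuffles are arbitrary, provided that they agree on the size of each arm.
A \emph{chain} from $r'$ to $r$ consists of the $r'$th $x_0$, one letter of
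each type $x_1,x_2,x_3$, and the $r$th $x_4$, each preceding the next in their
shuffle. Let $\mathcal T$ consist of the words with no chain from $r'$ to $r$
when $r<r'$ and both of these NE letters are doubled. A member of $\mathcal T$
contains $000$, and each violation of the other conditions is witnessed by at
most ten letters. So $\mathcal T$ is testable. Let $T$ be its total weight.

There is a unique word in $x_0,\ldots,x_4$ that restricts to the four shuffles
and has no factor $x_ix_j$ with $j\ge i+2$. Indeed, insert the letters $x_2$,
$x_3$, $x_4$ in turn. Each run of $x_{i+1}$ must go at the start, or directly
after the $x_i$ preceding it in their shuffle. This is a lexicographic normal
form in the sense of Anisimov and Knuth~\cite{AK}. The index rises by at most
one at each step, so an $x_0$ precedes an $x_4$ exactly when a chain joins
them. Writing $\U=x_0$ and $\D=x_4$, the allowed doublings are again the
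markings.

Fix the subword in $\U$ and $\D$, with $a$ pairs and $\ell$ factors $\U\D$.
Its $2a+1$ slots are filled independently by words in $x_1,x_2,x_3$ with no
factor $x_1x_3$, and these have total weight $1/\Delta$. After a $\U$, the
filling cannot start with $x_2$ or $x_3$. Before a $\D$, it cannot end with
$x_1$ or $x_2$. Either restriction alone leaves weight $(1-2y)/\Delta$.
Inside a factor $\U\D$ both apply and the filling is nonempty. The fillings
starting with $x_1$ have weight $V=(y-y^2)/\Delta$, so this leaves
$V-y-2yV=y^3/\Delta$. Including the NE letters, the total is
\[
 \frac{y^{a+3\ell}(1-2y)^{2a-2\ell}}{\Delta^{2a+1}}=\frac{\sigma^a\omega^\ell}{\Delta},
\]
with the second choice in \eqref{eq:parameters}.

Here the subword may be any word with equally many letters $\U$ and $\D$.
It factors uniquely as $N_0P_1N_1\cdots P_kN_k$, where each $P_i$ is a
primitive Dyck word and each $N_i$ never reaches positive height. No pair and
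no factor $\U\D$ crosses a junction. If $r<r'$ and the $r'$th $\U$ precedes the
$r$th $\D$, then both pairs lie in the same $P_i$. The markings are therefore
chosen independently in each factor, and freely in each $N_i$.

The marked primitive words have total weight $1-1/E$. The words $N_i$ are
reflected Dyck words counted by length and valleys, with weight $\sigma(1+z)$
per pair, so their total weight $N$ is algebraic. The centre has weight $yz^2$,
and we obtain
\[
 \frac1T=\frac{\Delta}{yz^2}\Bigl(\frac1E+\frac1N-1\Bigr).
\]
By Lemma~\ref{lem:mobius}, $T$ is not D-finite.

\subsection{From words to inversion sequences}
\begin{proposition}\label{prop:single}
For each $\pi\in\{0012,0123,1023,1032\}$, there is a finite set $X$ containing
$\pi$ such that $G_X$ is not D-finite.
\end{proposition}
\begin{proof}
By inclusion--exclusion, the generating function of a testable subset of
$\In(\pi)$ is an integer linear combination of series $G_X$, with $X$ finite
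and $\pi\in X$. It suffices to find such a subset that is not D-finite.
Garrabrant and Pak~\cite{GP} argue similarly with a difference of two classes.

For $\mathcal W\in\{\mathcal S',\mathcal T\}$, let $\mathcal A(\mathcal W)$
consist of the sequences $0^kM^4w$, where $k\ge M\ge1$, the letters of $w$ lie
in $(0,M)$, and $w$ has the relative order of a member of $\mathcal W$.
Here $M^4$ denotes four copies of $M$. Let $\mathcal B$ consist of the sequences
$01\cdots(M-1)M^4w$, where $M\ge0$, the letters of $w$ lie in $[0,M)$, and $w$
has the relative order of a member of $\mathcal S'$.

These sets are testable. For $\mathcal A(\mathcal W)$, require that equal
entries are adjacent and that some positive entry occurs four times. Require
also that every such entry occurs exactly four times, is the maximum, and
follows no other positive entry. An entry is positive exactly when it follows
a smaller one, so each violation is witnessed by at most six entries. For
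$\mathcal B$, require that some entry occurs four times, and that every such
entry is the maximum, occurs exactly four times, consecutively, and is
preceded by a strictly increasing sequence.

These requirements force the stated shapes. Conversely they hold for the sets
defined above, because a letter occurs at most three times in a word of
$\mathcal T$ and at most twice in a word of $\mathcal S'$. In both shapes, $w$
consists of the entries that follow a larger entry. So $w$ contains a pattern
$p$ exactly when the whole sequence contains the pattern obtained by placing a
new largest letter before $p$. Hence the condition on $w$ is testable too.

A word with $d$ distinct letters can be given values in $\binom{M-1}{d}$ ways
in the first shape and $\binom Md$ ways in the second. Summing over $M$ and $k$
shows that $\mathcal A(\mathcal S')$, $\mathcal A(\mathcal T)$ and $\mathcal B$
have generating functions
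\[
 \frac{z^5}{(1-z)^2}\,S,\qquad \frac{z^5}{(1-z)^2}\,T,\qquad \frac{z^4}{1-z}\,S.
\]
None of these is D-finite.

Finally, in an occurrence of $0123$ or $1023$ in $0^kM^4w$, the last three
entries lie in $w$. So do the last three entries of an occurrence of $0012$ in
$01\cdots(M-1)M^4w$. They would form $012$, which $\mathcal S'$ avoids.
An occurrence of $1032$ in $0^kM^4w$ lies entirely in $w$. Thus
$\mathcal A(\mathcal S')\subseteq\In(0123)\cap\In(1023)$,
$\mathcal B\subseteq\In(0012)$ and $\mathcal A(\mathcal T)\subseteq\In(1032)$.
\end{proof}

\subsection{Completion of the proof}
Suppose first that $B$ is a set of length-three patterns failing (d). It omits
$001,012,021,102$, at least one of $000,011$, and at least one of $201,210$.
Hence it is contained in one of the four sets $X_i^\tau$, and (c) fails by
Proposition~\ref{prop:four}. There are $2^5\cdot3\cdot3=288$ such sets among
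the $2^{13}=8192$ sets of length-three patterns.

Now let $B=\{\pi\}$ satisfy (c). If $\pi$ contained a member of some
$X_i^\tau$, then $\In(X_i^\tau\cup\{\pi\})=\In(X_i^\tau)$, contrary to
Proposition~\ref{prop:four}. So $\pi$ avoids
\[
 000,\ 010,\ 011,\ 100,\ 101,\ 110,\ 120,\ 201,\ 210.
\]
It follows that $\pi$ is a direct sum of blocks $0$ and $10$, possibly preceded
by one block $00$. In the same way, Proposition~\ref{prop:single} shows that
$\pi$ avoids $0012$, $0123$, $1023$ and $1032$.

If $\pi$ starts with $00$, then by $0012$ at most one block follows, and $\pi$
is contained in $0021$. Otherwise $\pi$ has at most three blocks, by $0123$,
and at most one block $10$, by $1032$. If it has three blocks, the first is
not $10$, by $1023$. So $\pi$ is contained in $0132$ or $0213$. This proves
(d) and completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}
For a single pattern of any length, and for any set of length-three patterns,
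there are only two possibilities. Either the graphs $\Gamma(e)$ have bounded
tree-width and every finitely based subclass has a computable algebraic
generating function, or some finitely based subclass is not D-finite.
In the first case one algorithm gives all the generating functions and decides
all the Wilf equivalences, although we make no claim that it is efficient.

When condition (d) fails, Theorem~\ref{thm:main} does not in general determine
the nature of $G_B$ itself. For example, $G_{\{0012\}}$ is
algebraic~\cite{Chern}, although $\{0012\}$ is not strongly algebraic. We have
not determined which of the $288$ remaining sets of length-three patterns have
an algebraic or D-finite series. A classification of strongly algebraic sets
containing several longer patterns is also left open.

\end{document}
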